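\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Classification Theorem (\ref{classification}, \ref{algorithm})}
\newtheorem*{thmB}{Converse Theorem (\ref{converse})}
\newtheorem*{thmC}{Integrality Theorem (\ref{integrality})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\PSL{{\mathrm{PSL}}}

\begin{document}
\title{On minimal elements in fibered commensurability classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari, Sun and Wang showed that a hyperbolic fibered commensurability class has a unique minimal element. We extend this to all automorphisms of surfaces of negative Euler characteristic. The minimal object is a finite graph labelled by fibered orbifolds and weights, and it is a complete and computable invariant of the class. We also determine exactly which classes have a unique minimal orbifold, both among fibered $3$-orbifolds and among automorphisms of orientable $2$-orbifolds. In each setting all other classes have infinitely many.
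\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to classify surface automorphisms up to {\em commensurability}, and to decide which commensurability classes have a smallest member. Two automorphisms are commensurable if nonzero powers of them have a common lift to a finite cover. In terms of mapping tori, this says that two fibered $3$-manifolds have a common finite cover in which the two fibrations become isotopic. Throughout, fibers have negative Euler characteristic.

The relation was introduced by Calegari, Sun and Wang \cite{CSW}. Their main theorem is that a {\em hyperbolic} class has exactly one minimal element among fibered orbifolds. Masai supplied the details in the cusped case \cite{Ma1}, and later gave a second proof \cite{Ma2}. Less was known about reducible automorphisms. For these, \cite[\S4]{CSW} gives numerical obstructions to commensurability and some examples of minimal elements. The obstructions do not separate all classes (Example~\ref{incomplete}).

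In the hyperbolic case one must pass from manifolds to orbifolds to obtain uniqueness. We go one step further, to objects which we call {\em diagrams}. These are finite weighted graphs, some of whose vertices carry hyperbolic fibered orbifolds. Every automorphism has a diagram, and coverings induce morphisms of diagrams. In this category the hypothesis of hyperbolicity can be dropped.

\begin{thmA}
Every fibered commensurability class has a unique minimal diagram, up to rescaling and mirror image. This diagram determines the class, and every minimal diagram occurs. There is an algorithm to decide whether two surface automorphisms are commensurable.
\end{thmA}

The minimal diagram of a hyperbolic class is a single vertex, carrying the oriented minimal orbifold of \cite{CSW}. Our proof uses that case as an input. The next theorem shows that orbifolds alone cannot serve in any other class, which confirms an expectation expressed in \cite[Remark 3.3]{CSW}.

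\begin{thmB}
A fibered commensurability class which is not hyperbolic has infinitely many minimal orbifold elements.
\end{thmB}

For reducible classes the cause is that roots of arbitrarily high order appear in covers. It is therefore natural to identify an automorphism with its powers and to ask for a smallest {\em fiber}. Some reducible classes do have one. The criterion is a condition on prongs, called {\em integrality}, which is read off from the minimal diagram.

\begin{thmC}
Order the automorphisms of orientable $2$-orbifolds in a commensurability class by covering up to powers. There is a unique minimal element if the minimal diagram is integral, and there are infinitely many otherwise.
\end{thmC}

Diagrams are modelled on the minimal labelled graphs which Behrstock and Neumann \cite{BN} use to study quasi-isometries of non-geometric $3$-manifold groups. Our construction of common covers follows the scheme of Leighton's graph covering theorem \cite{Le}. In particular, solving the gluing equations by averaging over symmetries is an idea found in \cite{Wo}.

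In \S\ref{basics} we fix notation and recall standard material. In \S\ref{diagrams} we define diagrams and construct the minimal ones, and in \S\ref{class} we prove the Classification Theorem. The other two theorems are proved in \S\ref{three} and \S\ref{two}.

\section{Fibered commensurability}\label{basics}

\subsection{Basic definitions}
An {\em automorphism} $(F,\phi)$ consists of a compact connected oriented $2$-orbifold $F$ with $\chi(F)<0$ and an orientation-preserving mapping class $\phi$. Maps and isotopies need not fix $\partial F$. We call $F$ a {\em surface} if it has no cone points. The mapping torus, with its fibration, is written $[F,\phi]$. Coverings are finite, and coverings of oriented objects preserve orientation.

We say that $(\tilde F,\tilde\phi)$ {\em covers} $(F,\phi)$ if $\tilde\phi$ is a lift of $\phi$ under a covering $\tilde F\to F$. Two automorphisms are {\em commensurable} if some automorphism covers both $(F_1,\phi_1^{k_1})$ and $(\pm F_2,\phi_2^{k_2})$, where $k_1,k_2\ne0$ and $-F$ is $F$ with its orientation reversed.

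This is commensurability of the {\em fibered pairs} $[F_i,\phi_i]$ in the sense of \cite[Definition 2.7]{CSW}, the relation used in the main theorem of that paper. It is the equivalence relation generated by \cite[Definition 2.5]{CSW}; see \cite[\S2.4]{Ma1}. General fibered pairs are compact $3$-orbifolds foliated by compact $2$-orbifolds, and need not be orientable or co-orientable. Every member of the class of a fibered manifold is covered by some $[F,\phi]$ with $F$ an oriented surface, so our conventions lose no classes.

We use three elementary facts freely. Every $F$ has a characteristic surface cover. Some power of $\phi$ lifts to any given cover. Two lifts $\alpha,\beta$ of one automorphism under one covering satisfy $\alpha^k=\beta^k$ for some $k\ge1$.

\subsection{Reducing systems and weights}
Remove from $F$ an open regular neighborhood of the canonical reducing system of $\phi$ \cite{BLM,FM}. The remaining components are the {\em pieces}. They have negative Euler characteristic, and the first return map on each is periodic or pseudo-Anosov. A boundary circle of a piece which is not in $\partial F$ is a {\em side}. Each side $s$ is joined by an annulus to an opposite side $\bar s$.

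For an orbifold, the reducing system is the image of that of a characteristic surface cover. It may contain arcs joining two cone points of order $2$. A neighborhood of such an arc is a {\em cap}, and for its boundary $s$ we put $\bar s=s$.

Call $\phi$ {\em pure} if it preserves each piece and restricts there either to the identity or to a pseudo-Anosov map fixing all boundary prongs. Every automorphism has a pure power. Let $p(s)$ be the number of prongs of the stable foliation on $s$, with $p(s)=0$ on a periodic piece.

Let $t(s)=t(\bar s)\in\Q$ be the fractional twist of $\phi$ across $s$, denoted $I(\phi,\gamma)$ in \cite[\S4.1]{CSW}. For a pure automorphism of a surface in standard form, it is the number of Dehn twists in the annulus at $s$. It is multiplied by $k$ on passing to $\phi^k$, and divided by $d$ on passing to a side which covers $s$ with degree $d$. These rules define it in general. The {\em weight} of $s$ is
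$$w(s)=\bigl(p(s),\,p(\bar s),\,1/t(s)\bigr),$$
where the last entry is read as $0$ if $t(s)=0$. The following facts are standard.

\begin{enumerate}
\item[(F1)] If $(\tilde F,\tilde\phi)$ covers $(F,\phi)$, the reducing system of $\tilde\phi$ is the preimage of that of $\phi$. A side covering $s$ with degree $d$ has weight $d\,w(s)$.
\item[(F2)] A decomposition into periodic and pseudo-Anosov pieces of negative Euler characteristic is the canonical one if and only if all weights are nonzero.
\item[(F3)] Suppose two automorphisms $\alpha,\beta$ of $F$ have the same reducing system and the same weights. If $\alpha^m$ and $\beta^m$ preserve each piece and induce the same mapping class on it for some $m\ge1$, then $\alpha^k=\beta^k$ for some $k\ge1$.
\end{enumerate}
For (F3), pass to a surface cover and to pure powers. The two maps then differ by Dehn twists along the reducing curves, and equality of the weights makes all exponents zero.

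\subsection{The pseudo-Anosov case}
A {\em block} is a mapping torus $O=[Q,\psi]$ with $\psi$ pseudo-Anosov. We equip it with its orientation, its fibration class in $H^1(O;\Z)$, and the hyperbolic metric on its interior. We write $\lambda(\psi)$ for the dilatation. A {\em covering of blocks} is an isometric covering which pulls the fibration class back to a positive multiple of the fibration class. By Mostow--Prasad rigidity and the Dehn--Nielsen theorem, the coverings $[Q_1,\psi_1]\to[Q_2,\psi_2]$ are those induced by coverings $(Q_1,\psi_1)\to(Q_2,\psi_2^k)$ with $k\ge1$.

\begin{theorem}[\cite{CSW,Ma1}]\label{terminal}
Every block $O$ covers a block $O^*$, its {\em terminal block}, in such a way that blocks with a common covering block have the same terminal block. The covering $O\to O^*$ is unique.
\end{theorem}

This is the oriented form of what is shown in the proof of \cite[Theorem 3.1]{CSW}. The group $\Lambda$ of orientation-preserving isometries of $\mathbb H^3$ which commensurate $\pi_1O$ and preserve the fibration class up to a positive factor is a lattice, and $\pi_1O^*=\Lambda$. (Discreteness also follows from \cite[Theorem 3.3]{Mj}, by which the fiber group has discrete commensurator.) Any covering $O\to O^*$ lifts to an element of $\Lambda$, which gives uniqueness.

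\section{Diagrams}\label{diagrams}

\subsection{Diagrams and morphisms}
A {\em graph} consists of vertices and {\em ends}, each end lying at a vertex, together with an involution $e\mapsto\bar e$ of the ends. We allow $e=\bar e$.

\begin{definition}
A {\em diagram} $D$ is a finite connected graph with the following data.
\begin{enumerate}
\item Each vertex has an {\em area} $a_v\in\Q_+$, and $\sum a_v=1$.
\item Each end has a nonzero {\em weight} $w_e=(p_e,p_{\bar e},\tau_e)\in\Q^3$, with $\tau_e=\tau_{\bar e}$.
\item Each vertex is of one of two kinds, {\em periodic} or {\em hyperbolic}.
\item A periodic vertex is marked as {\em bounded} or not, and $p_e=0$ for each of its ends.
\item A hyperbolic vertex carries a block $O_v=[Q_v,\psi_v]$ and an {\em entropy} $h_v\in\Q_+\log\lambda(\psi_v)$. The ends at $v$ are some of the boundary tori of $O_v$. If the end $e$ meets $Q_v$ in $r_e$ circles, each with $n_e$ prongs, then
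\begin{equation}\label{prongs}
p_e/a_v=r_en_e/|\chi(Q_v)|.
\end{equation}
\end{enumerate}
\end{definition}

\begin{definition}
A {\em morphism} $f:D\to D'$ is a map of graphs preserving kinds, marks and entropies, together with a covering of blocks $O_v\to O_{f(v)}$ for each hyperbolic $v$. Under this covering a boundary torus must be an end exactly when its image is, and the induced map on ends must be $f$. We require that $w_e$ be a positive multiple of $w_{f(e)}$, and that
\begin{equation}\label{local}
\frac1{a_v}\sum_{e\text{ at }v,\ f(e)=e'}w_e=\frac{w_{e'}}{a_{f(v)}}
\end{equation}
for each vertex $v$ and each end $e'$ at $f(v)$. A diagram is {\em minimal} if every morphism from it is an isomorphism.
\end{definition}

By \eqref{local} and connectedness, morphisms are surjective. Summing \eqref{local} over the vertices above $v'$ gives $\sum_{f(e)=e'}w_e=c_{v'}w_{e'}$, where $c_{v'}=\sum_{f(v)=v'}a_v/a_{v'}$. Comparing $e'$ with $\bar e'$ shows that $c$ is constant, and so $c=1$. Thus {\em the areas and weights of $D'$ are the sums of those above them}.

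The diagram $D(\phi)$ of an automorphism $(F,\phi)$ has as vertices the $\phi$-orbits of pieces and as ends the $\phi$-orbits of sides. We put
$$a_v=\sum_{S\in v}\frac{\chi(S)}{\chi(F)},\qquad w_e=\sum_{s\in e}\frac{w(s)}{|\chi(F)|}.$$
An orbit of periodic pieces is a periodic vertex, and is bounded if the pieces meet $\partial F$. An orbit of $m$ pseudo-Anosov pieces containing $S$ is a hyperbolic vertex, with block $[S,\phi^m|S]$ and entropy $\frac1m\log\lambda(\phi^m|S)$.

For $r\in\Q^\times$, the {\em rescaling} $D^r$ is obtained by multiplying each $h_v$ by $|r|$, dividing each $\tau_e$ by $r$, and inverting each $\psi_v$ if $r<0$. The {\em mirror image} is obtained by reversing the orientation of each $Q_v$ and the sign of each $\tau_e$. Both operations carry morphisms to morphisms. Reversing the orientation of $F$ replaces $D(\phi)$ by its mirror image.

\begin{lemma}\label{functor}
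A covering $(\tilde F,\tilde\phi)\to(F,\phi^k)$ with $k\neq0$ induces a morphism $D(\tilde\phi)\to D(\phi)^k$.
\end{lemma}
\begin{proof}
By (F1) we obtain a map of graphs and coverings of blocks, and marks and entropies are preserved. Suppose a piece $\tilde S$ covers $S$ with degree $d$. Then $\chi(\tilde S)=d\chi(S)$, and the weights of the sides of $\tilde S$ above a side $s$ sum to $d$ times the weight of $s$ for $\phi^k$. This gives \eqref{local}.
\end{proof}

\subsection{Minimal diagrams}

\begin{proposition}\label{minimal}
Every diagram $D$ has a morphism to a minimal diagram $D_{\min}$. This diagram is unique up to isomorphism, and the morphism $D\to D_{\min}$ is unique. If there is a morphism $D\to D'$, then $D_{\min}\cong D'_{\min}$.
\end{proposition}
\begin{proof}
We first encode $D$ by a finite set. In each terminal block choose a nonsingular basepoint and a path from it to each boundary torus $j$. This gives a group $\Lambda$ with peripheral subgroups $P_j$. For hyperbolic $v$, let $X_v$ be the fiber of $O_v\to O_v^*$, which is a finite transitive $\Lambda$-set. By Theorem~\ref{terminal}, coverings $O_v\to O_{v'}$ are the same thing as $\Lambda$-maps $X_v\to X_{v'}$. Lifting the chosen path at $x\in X_v$ leads to a boundary torus $xj$ of $O_v$. Every boundary torus arises in this way, and $xj=yj'$ if and only if $j=j'$ and $y\in P_jx$.

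For periodic $v$ put $X_v=\{v\}$. Let $|D|$ be the disjoint union of all the $X_v$ and the set of ends. A morphism is determined by the surjection $|D|\to|D'|$ which it induces, and is an isomorphism if this is a bijection.

Call an equivalence relation on $|D|$ a {\em congruence} if it relates ends only to ends and has the following properties.
\begin{enumerate}
\item[(C1)] If $x\in X_v$ is related to $x'\in X_{v'}$, then $v$ and $v'$ are periodic with the same mark, or hyperbolic with the same entropy and terminal block. In the second case $gx\sim gx'$ for all $g\in\Lambda$, and for each $j$ either $xj$ and $x'j$ are related ends or neither is an end.
\item[(C2)] If $e\sim e'$, then $\bar e\sim\bar e'$ and $w_e$ is a positive multiple of $w_{e'}$. If $e$ lies at a periodic vertex $v$, then $e'$ lies at a vertex related to $v$. If $e=xj$, then $e'=x'j$ for some $x'\sim x$.
\item[(C3)] For each class $\varepsilon$ of ends, the vector $u(v,\varepsilon)=a_v^{-1}\sum_{e\in\varepsilon\text{ at }v}w_e$ takes the same value at related periodic vertices.
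\end{enumerate}
The fibers of a morphism $f$ form a congruence. Only the last clause of (C2) needs comment. If $f(xj)=f(yj')$, then $j=j'$ and $f(x)=gf(y)$ for some $g\in P_j$, so we may take $x'=gy$.

Conversely, every congruence arises from a morphism. By (C1), the quotient of $\bigsqcup X_v$ consists of points and transitive $\Lambda$-sets, which we take as vertices. We take the classes of ends as ends. By (C1) and (C2), those at a hyperbolic vertex correspond injectively to boundary tori of its block, and the tori above such a torus are exactly the ends in the class. Define areas and weights by summation. Then \eqref{local} holds provided that $u(v,\varepsilon)$ depends only on $\varepsilon$ and the image of $v$. For periodic $v$ this is (C3). For hyperbolic $v$, prong numbers and Euler characteristics both multiply by the degree of a covering of fibers. So the first entry of $u(v,\varepsilon)$ is the right side of \eqref{prongs} for the quotient block, and by (C2) this positive entry determines the vector. This verifies \eqref{prongs} for the quotient as well.

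The equivalence relation generated by two congruences is a congruence. Indeed (C1) and (C2) pass along chains, and (C3) holds because each new class is a union of classes of either old relation. So there is a coarsest congruence. Let $\mu:D\to D_{\min}$ be the corresponding morphism. Its target is minimal. Any morphism $f:D\to D'$ has finer fibers, so $\mu=gf$ for some map $g$, and $g$ is a morphism by \eqref{local} for $f$ and $\mu$. If $D'$ is minimal, $g$ is an isomorphism. This proves the uniqueness of $D_{\min}$, and with it the last assertion.

Finally, the orbits of the automorphism group of a diagram form a congruence. So a minimal diagram has no nontrivial automorphism, and $\mu$ is unique.
\end{proof}

\section{Classification of automorphisms}\label{class}

\subsection{The complete invariant}
Write $D_{\min}(\phi)$ for $D(\phi)_{\min}$.

\begin{theorem}\label{classification}
The assignment $\phi\mapsto D_{\min}(\phi)$ induces a bijection from commensurability classes to minimal diagrams, taken up to isomorphism, rescaling and mirror image.
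\end{theorem}

The proof is completed in \S\ref{proof}. First we show that the diagram sees more than the earlier invariants.

\begin{example}\label{incomplete}
Let $S$ be a pair of pants and $S'$ a three-holed torus. We can form a closed surface of genus $3$ by joining $S$ to $S'$ along three circles. We can also join them along one circle, and glue the two remaining circles of each piece to each other. In each case take the product of the positive Dehn twists along the three curves.

The invariants $A$, $\Pi$ and $P$ of \cite[\S4.1]{CSW} depend only on the Euler characteristic and boundary twists of each piece, so they agree for these two maps. The sum of $w_e/a_v$ over the ends at $v$ is $(0,0,3)$ for $S$ and $(0,0,1)$ for $S'$, so no morphism identifies the two vertices. Thus an end lies at the same vertex as its opposite in the second minimal diagram, but not in the first. The maps are not commensurable.
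\end{example}

\subsection{Lengths}\label{lengths}
Fix a diagram $D$, and let $\|\cdot\|$ be the sum of the absolute values of the entries of a vector. For an end $e$ at $v$, put $\ell_e=\|w_e\|=\ell_{\bar e}$ and $\delta_e=\ell_e/a_v$. The {\em length} of a side is $|s|=\|w(s)\|=|\bar s|$. A circle which covers a circle of length $b$ with degree $d$ is given length $db$.

A morphism $D(\phi)\to D$ gives each piece and each side a {\em type}, namely its image in $D$. For a piece $S$ of type $v$ and an end $e$ at $v$, equation \eqref{local} becomes
\begin{equation}\label{density}
\sum_{s\subset\partial S\text{ of type }e}|s|=\delta_e\,|\chi(S)|.
\end{equation}
If $v$ is hyperbolic, give each circle of $\partial Q_v$ lying in $e$ the type $e$ and the length
$$b_e=n_e\ell_e/p_e.$$
Then $r_eb_e=\delta_e|\chi(Q_v)|$ by \eqref{prongs}. A side of type $e$ has length $p(s)\ell_e/p_e$, so the covering $S\to Q_v$ is compatible with lengths.

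\begin{lemma}\label{unwrap}
Let $Y$ be a connected orientable $2$-orbifold with $\chi(Y)<0$, some of whose boundary circles have positive rational lengths. For every sufficiently divisible integer $L$, there is a connected surface cover of $Y$ in which all circles above these have length $L$. If every boundary circle has a length, the cover has genus at least $2$.
\end{lemma}
\begin{proof}
To each circle of length $b$ attach a disc with a cone point of order $L/b$. For large $L$ the resulting orbifold is hyperbolic. Take a surface cover of it and delete the preimages of the discs.
\end{proof}

\subsection{Common covers}

\begin{proposition}\label{common}
If $D(\phi_1)$ and $D(\phi_2)$ have morphisms to the same diagram $D$, then for some $k\ge1$ there is an automorphism covering both $(F_1,\phi_1^k)$ and $(F_2,\phi_2^k)$.
\end{proposition}

By Lemma~\ref{functor} we may pass to covers and to equal powers, rescaling $D$ accordingly. So assume that each $F_i$ is a surface and each $\phi_i$ is pure.

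Let $S_1\subset F_1$ and $S_2\subset F_2$ be pieces of the same type $v$. A {\em correspondence} between them is a nonempty, possibly disconnected surface $Z$ with coverings $Z\to S_1$ and $Z\to S_2$, subject to three conditions.
\begin{enumerate}
\item Each circle of $\partial Z$ either maps to $\partial F_i$ for both $i$, or maps to sides $s_1,s_2$ of the same type and receives the same length from both.
\item On each component of $Z$, the restrictions of $\phi_1^k$ and $\phi_2^k$ have a common lift for some $k\ge1$.
\item For all sides $s_i\subset\partial S_i$ of the same type $e$, the circles above the pair $(s_1,s_2)$ have total length
$$\frac{|\chi(Z)|}{\delta_e}\cdot\frac{|s_1|}{|\chi(S_1)|}\cdot\frac{|s_2|}{|\chi(S_2)|}.$$
\end{enumerate}

\begin{lemma}\label{correspondence}
For every sufficiently divisible $L$ there is a correspondence in which all circles above sides have length $L$.
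\end{lemma}
\begin{proof}
Suppose first that $v$ is hyperbolic, and write $(Q,\psi)=(Q_v,\psi_v)$. The morphisms give coverings $q_i:S_i\to Q$ under which $\phi_i|S_i$ is a lift of a positive power of $\psi$. The two powers are equal because the entropies are.

Let $m$ be a common multiple of the $r_e$. Let $Z$ be the disjoint union, over $0\le j<m$, of the orbifold fiber products of $q_1$ and $\psi^jq_2$. Since $\psi$ preserves types and lengths, (1) holds. On a component of $Z$, lifts of $\phi_1^k$ and $\phi_2^k$ are lifts of the same power of $\psi$ under the same covering. This gives (2).

For (3), note that $|\chi(Z)|=m|\chi(S_1)||\chi(S_2)|/|\chi(Q)|$. The map $\psi$ permutes the $r_e$ circles of type $e$ cyclically, so $q_1(s_1)=\psi^jq_2(s_2)$ for exactly $m/r_e$ values of $j$. For each of these, the circles above $(s_1,s_2)$ have total degree $|s_1||s_2|/b_e^2$ over a circle of length $b_e$. Altogether their length is
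$$\frac{m|s_1||s_2|}{r_eb_e}=\frac{m|s_1||s_2|}{\delta_e|\chi(Q)|},$$
as required. Now apply Lemma~\ref{unwrap} to each component of $Z$, and take disjoint copies of the resulting covers so that the total degree is the same over every component. This preserves (1)--(3).

Suppose next that $v$ is periodic, so that (2) is automatic. If $v$ is bounded, give the circles of $S_i\cap\partial F_i$ positive rational lengths with sum $|\chi(S_i)|$, and treat them as an extra type with $\delta=1$. By Lemma~\ref{unwrap} there are connected covers $Y_i\to S_i$ of positive genus all of whose boundary circles have length $L$. Cyclic covers dual to nonseparating closed curves preserve this property, so we may assume that $\chi(Y_1)=\chi(Y_2)=-n$.

By \eqref{density}, each $Y_i$ has $c=n\delta_e/L$ circles of type $e$. Hence the two surfaces have the same genus, and every type-preserving bijection between their boundary circles is induced by an orientation-preserving homeomorphism. Let $Z$ have one copy of $Y_1$ for each bijection, mapped to $S_2$ through such a homeomorphism. Then (1) holds. There are $c_i=n|s_i|/(L|\chi(S_i)|)$ circles of $Y_i$ above $s_i$. The average over all bijections of the total length above $(s_1,s_2)$ is therefore $Lc_1c_2/c$, which is (3).
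\end{proof}

\begin{proof}[Proof of Proposition~\ref{common}]
Using a single $L$, choose a correspondence $Z(S_1,S_2)$ as in Lemma~\ref{correspondence} for every pair of pieces of the same type. By taking disjoint copies we can arrange that
$$|\chi(Z(S_1,S_2))|=N|\chi(S_1)||\chi(S_2)|/a_v,$$
where $v$ is the type and $N$ does not depend on the pair. By (3), the number of circles above a pair $(s_1,s_2)$ of type $e$ is
$$\frac{N|s_1||s_2|}{L\,\ell_e}.$$
This is also the number above $(\bar s_1,\bar s_2)$. Match the two sets of circles and join matched circles by annuli. Both boundary circles of such an annulus have degree $L/|s_i|$ over their images in $F_i$, so both coverings extend across it.

A component $F$ of the resulting surface covers $F_1$ and $F_2$. For suitable $k$, each $\phi_i^k$ lifts to an automorphism $\alpha_i$ of $F$. By (F1) these lifts have the same reducing system. They have the same weights by (1), since positively proportional vectors of equal norm are equal. By (2), $\alpha_1^m$ and $\alpha_2^m$ agree on each piece for some $m$. Now apply (F3).
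\end{proof}

\subsection{Realization}
A {\em tile} of type $v$ is a connected oriented $2$-orbifold with $\chi<0$, some of whose boundary circles have types and positive rational lengths, as follows. If $v$ is hyperbolic, a tile is a cover of $Q_v$ with the induced types and lengths. If $v$ is periodic, the types are ends at $v$, equation \eqref{density} holds, and there are untyped boundary circles exactly when $v$ is bounded. In both cases \eqref{density} holds.

\begin{lemma}\label{assemble}
Let $F$ be a connected orbifold assembled from finitely many tiles. Suppose each circle of type $e$ is joined by an annulus to a circle of type $\bar e$ and of the same length, except that it may be capped if $e=\bar e$. Then $F$ has a pure automorphism $\phi$ with a morphism $D(\phi)\to D^k$, for some $k\ge1$, which induces the given types and coverings.
\end{lemma}
\begin{proof}
Take $k$ sufficiently divisible. Let $\phi$ be the identity on periodic tiles, and a pure lift of $\psi_v^{kh_v/\log\lambda(\psi_v)}$ on tiles of hyperbolic type $v$. Across a circle of type $e$ and length $b$, give $\phi$ the twist $k\ell_e/(b\tau_e)$, or $0$ if $\tau_e=0$. This is an even integer, so it can be realized in a cap as well as in an annulus. The circle then has weight $(b/\ell_e)(p_e,p_{\bar e},\tau_e/k)\ne0$. By (F2) the tiles are the pieces of $\phi$, and \eqref{local} follows from \eqref{density}.
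\end{proof}

\begin{proposition}\label{realize}
For every diagram $D$ there is a surface automorphism $\phi$ with a morphism $D(\phi)\to D^k$ for some $k\ge1$.
\end{proposition}
\begin{proof}
Take $L$ sufficiently divisible, with $L\ge2\sum_e\delta_e$. For each $v$ we choose a tile $Y_v$ whose typed circles have length $L$. For hyperbolic $v$ use Lemma~\ref{unwrap}. For periodic $v$, choose $n\ge4$ so that $n$ and all the $n\delta_e/L$ are even integers. There is a surface with $\chi=-n$ which has $n\delta_e/L$ circles of type $e$ for each end $e$ at $v$, and two more circles if $v$ is bounded. Its genus is at least $n/4$.

For sufficiently divisible $N$, take $Na_v/|\chi(Y_v)|$ copies of each $Y_v$. There are then $N\ell_e/L$ circles of type $e$. This number is even, and is the same for $\bar e$. Pair the circles of type $e$ with those of type $\bar e$ in any way, and apply Lemma~\ref{assemble} to any component.
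\end{proof}

\subsection{Proof of Theorem~\ref{classification}}\label{proof}
If $(F,\phi)$ covers $(F_i,\phi_i^{k_i})$, then $D_{\min}(\phi)\cong D_{\min}(\phi_i)^{k_i}$ by Lemma~\ref{functor} and Proposition~\ref{minimal}. So the assignment is well defined on classes. Suppose $D_{\min}(\phi_1)$ and $D_{\min}(\phi_2)$ agree up to rescaling and mirror image. After taking nonzero powers and possibly reversing the orientation of $F_2$, they are isomorphic, and Proposition~\ref{common} shows that the automorphisms are commensurable. Surjectivity is Proposition~\ref{realize}. \qed

\begin{corollary}\label{algorithm}
There is an algorithm which computes $D_{\min}(\phi)$, and which decides whether two surface automorphisms are commensurable.
\end{corollary}
\begin{proof}
Reducing systems and prong numbers are computable \cite{BH}, and so are fractional twists \cite{IK}. For finite volume hyperbolic $3$-manifolds, the homeomorphism problem is solvable \cite[Theorem 8.1]{DG} and the mapping class group can be computed as a group of simplicial symmetries \cite[Theorem 8.1]{La}. So the isomorphisms between two manifold blocks can be listed.

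Let $M_1,\dots,M_n$ be the blocks of the given automorphisms, their inverses and their mirror images. Triangulations bound the volumes of the $M_i$ above, and volumes of hyperbolic $3$-orbifolds have an explicit positive lower bound \cite{Me}. This gives a computable bound $d$ on the degrees of $M_i\to M_i^*$. The $M_i$ with a given terminal block have a common covering block which is regular of degree at most $(d!)^n$ over the terminal block. A finite search through covers therefore sorts the $M_i$ by terminal block.

For each such family, choose among the common covering blocks $M$ within this degree bound one which minimizes $\mathrm{vol}(M)/|G|$, where $G$ is the automorphism group of the block $M$. Ratios of these volumes are known from the covering degrees. Then $M/G$ is the terminal block, and the sets $X_v$ are coset spaces of $G$. We also obtain the tori $xj$, and each entropy as a rational multiple of the logarithm of the terminal dilatation.

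The coarsest congruence is now found by a finite search. Only finitely many rescaling factors need to be tested. If there is a hyperbolic vertex, they are the ratios $h_v/h_{v'}$ for vertices with the same terminal block. Otherwise the factor is determined by $\sum|\tau_e|$, or is irrelevant when there are no ends.
\end{proof}

\section{Minimal fibered pairs}\label{three}

In this section we use the full category of orbifold fibered pairs of \cite[\S2.1]{CSW}, with no orientability assumptions. Pairs are ordered by covering, and two pairs which cover each other are identified.

\begin{theorem}\label{converse}
A commensurability class of fibered pairs has exactly one minimal element if it is hyperbolic, and infinitely many otherwise.
\end{theorem}

The first assertion is \cite[Theorem 3.1]{CSW}. For periodic monodromy, the manifold version of the second is \cite[Proposition 2.18]{CSW}.

For $\phi$ of infinite order, define the {\em speed} $\sigma(\phi)$ to be $\max h_v$ if $D(\phi)$ has a hyperbolic vertex, and $1/\sum_e|\tau_e|$ otherwise. By Lemma~\ref{functor}, any lift of $\phi^k$ has speed $|k|\sigma(\phi)$.

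On a fixed orbifold, speeds are bounded away from zero. To see this, lift to a fixed characteristic surface cover, where a bounded power of any automorphism is pure. Dilatations on subsurfaces of this cover are bounded away from $1$ \cite{FM}. For a pure automorphism the twists are integers, so $\sum|\tau_e|$ is bounded above. On a whole class the situation is different.

\begin{lemma}\label{slow}
The class of an automorphism with nonempty reducing system contains surface automorphisms of arbitrarily small speed.
\end{lemma}
\begin{proof}
Take a pure surface automorphism $(F,\phi)$ in the class, and a reducing curve $c$. We may assume that $c$ is nonseparating. Otherwise pass to a double cover which is trivial on $c$ and nontrivial on both components of $F\setminus c$, and to a pure power of a lift. Represent $\phi$ by a map $f$ fixing $c$ pointwise.

We now extract a root as in \cite[Example 4.16]{CSW}. Let $F_n$ be the cyclic cover made from $n$ copies of $F$ cut along $c$, and let $\rho$ generate the deck group. Let $f_0$ be $f$ on one copy and the identity on the others. Then $(\rho f_0)^n$ is $f$ on every copy, so it is a lift of $f$. Hence $\rho f_0$ is in the class and has speed $\sigma(\phi)/n$.
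\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Suppose the reducing system is nonempty. For a pair $O$ in the class, let $O^+=[R,\theta]$ be the cover, of degree at most $4$, given by the subgroup which preserves the orientation and the co-orientation. Let $M=[F,\phi]$ be a surface bundle covering $O$. The covering lifts to $O^+$, so with suitable orientations $(F,\phi)$ covers $(R,\theta^k)$, where
$$k=\sigma(\phi)/\sigma(\theta)\ge1.$$
The surface $F$ covers only finitely many orbifolds $R$, and speeds on each are bounded below. So the degree of $M\to O$, which is at most $4k\chi(F)/\chi(R)$, is bounded in terms of $M$.

A pair $O$ covered by $M$ with the largest possible degree is minimal, and satisfies $\sigma(\theta)\le\sigma(\phi)$. By Lemma~\ref{slow}, the positive number $\sigma(\theta)$ takes infinitely many values on such pairs.

Suppose now that the monodromy is periodic. A pair covered by $M$ is determined by its generic leaf and the conjugacy class of its monodromy. There are finitely many possible leaves. The monodromy is a homomorphism with finite image from $\Z$ or $\Z/2*\Z/2$ to the extended mapping class group of the leaf, and this group has finitely many conjugacy classes of finite subgroups. So $M$ covers only finitely many pairs, and every pair in the class covers a minimal one. But the class contains products $B\times S^1$ where $B$ has a cone point of arbitrarily large order. Coverings are injective on local groups, so finitely many minimal pairs cannot suffice.
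\end{proof}

\section{Minimal orbifold automorphisms}\label{two}

\subsection{Integral diagrams}
Say that $(F,\phi)$ {\em dominates} $(R,\theta)$ if $(F,\phi^k)$ covers $(\pm R,\theta^l)$ for some $k,l\ne0$. We identify automorphisms which dominate each other, that is, which have conjugate nonzero powers. This gives a partial order on each commensurability class. Since $|\chi(R)|\ge1/42$, every automorphism dominates a minimal one. As in \S\ref{basics}, the $2$-orbifolds here are orientable.

\begin{definition}
A diagram is {\em integral} if it has no periodic vertex, and every end satisfies
$$r_e=1\qquad\text{and}\qquad n_e/p_e=n_{\bar e}/p_{\bar e}.$$
\end{definition}

The last equation says that $b_e=b_{\bar e}$. Integrality is unaffected by rescaling and mirror image, and by Corollary~\ref{algorithm} it can be tested for $D_{\min}(\phi)$.

\begin{theorem}\label{integrality}
Let $D$ be the minimal diagram of a commensurability class. If $D$ is integral, the class has a unique minimal element under domination. Otherwise it has infinitely many.
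\end{theorem}

\subsection{Proof of Theorem~\ref{integrality}}
We need tiles which factor through no small cover. They come from congruence quotients, in the manner of \cite{LR}.

\begin{lemma}\label{generic}
Let $v$ be a hyperbolic vertex. For every sufficiently divisible $L$ and every $d$, there is a tile $Y_v\to Q_v$ such that:
\begin{enumerate}
\item all typed circles have length $L$;
\item at least two circles lie above each typed circle of $Q_v$; and
\item $\pi_1Y_v$ lies in no proper subgroup of $\pi_1Q_v$ of index at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cone off the typed circles of $Q_v$ as in Lemma~\ref{unwrap}, obtaining a finitely generated nonelementary Fuchsian group $\Delta$. Choose a finite set $T\subset\Delta\setminus\{1\}$ which meets every conjugacy class of nontrivial torsion elements, meets the second derived subgroup, and contains $g,g^2,\dots,g^{60}$ for some $g$ of infinite order.

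The matrix entries of $\Delta$ generate a finitely generated subring of $\R$. For a matrix $A$ representing each element of $T$, invert a nonzero entry of $A-I$ and one of $A+I$. By the Nullstellensatz the resulting ring maps to a number field. Hence it maps to $\mathbb F_p$ for infinitely many primes $p$. We obtain homomorphisms $\Delta\to\PSL(2,\mathbb F_p)$ which kill no element of $T$. A proper subgroup of $\PSL(2,\mathbb F_p)$ is metabelian or has order at most $60$ \cite{Di}, so these homomorphisms are onto.

Choose $p$ so that the simple group $\PSL(2,\mathbb F_p)$ has order greater than $d!$, and let $Y_v$ be the corresponding regular cover of $Q_v$. The cone groups inject, which gives (1). The deck group is not cyclic, which gives (2). It has no proper subgroup of index at most $d$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrality}]
Suppose $D$ is integral. Take one copy of each $Q_v$. There is exactly one circle of each type $e$. Join it to the circle of type $\bar e$ if $e\ne\bar e$, and cap it otherwise. Since $b_e=b_{\bar e}$, Lemma~\ref{assemble} gives an automorphism $(R,\theta)$ with a morphism $D(\theta)\to D^k$.

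Let $(F,\phi)$ be any member of the class. After passing to a nonzero power and possibly reversing the orientation, $\phi$ is pure and there is a morphism $D(\phi)\to D^{kl}$ for some integer $l\ge1$. Each piece of type $v$ then covers $Q_v\subset R$. A side $s$ of type $e$ has degree $p(s)/n_e$ over its image, and by integrality this equals the degree of $\bar s$.

A covering of degree $m$ on boundary circles extends from an annulus to an annulus, from an annulus to a cap, and from a cap to a cap. The last two cases correspond to the cyclic subgroup of index $2m$ and a dihedral subgroup of index $m$ in the infinite dihedral group. A cap of $F$ has type $e=\bar e$, so these are the only cases which occur. We obtain a covering $F\to R$.

Some power $\theta^{lj}$ lifts to a pure automorphism $\alpha$ of $F$. On each piece, $\alpha$ and $\phi^j$ are lifts of the same power of $\psi_v$. At each side their weights are proportional and have the same positive first entry, so they are equal. By (F3), $(F,\phi)$ dominates $(R,\theta)$. Thus $(R,\theta)$ is the unique minimal element.

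\smallskip
Conversely, suppose the class has finitely many minimal elements. We show that $D$ is integral. Let $d$ exceed $42|\chi(R)|$ and all cone orders of $R$, for every minimal $(R,\theta)$.

Suppose that $D$ has a periodic vertex $v$, and let $P>d$ be odd. In the proof of Proposition~\ref{realize} the tile $Y_v$ can be given arbitrarily large genus. Remove $(P-1)/2$ handles from it and add $P$ cone points of order $P$. This does not change its Euler characteristic, so the construction goes through. By Theorem~\ref{classification} it gives a member of the class with a cone point of order $P$. This member dominates no minimal element, which is absurd. So all vertices are hyperbolic.

Now carry out the construction of Proposition~\ref{realize} with the tiles of Lemma~\ref{generic}, using any pairing of the circles. We obtain a member $(F,\phi)$ of the class and a morphism $f:D(\phi)\to D^k$. After taking powers and choosing an orientation, $(F,\phi)$ covers a pure minimal $(R,\theta)$. By Proposition~\ref{minimal} there is a morphism $D(\theta)\to D^k$, and the composite $D(\phi)\to D(\theta)\to D^k$ equals $f$.

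So if a tile $Y_v\subset F$ covers the piece $S\subset R$, the given covering $Y_v\to Q_v$ factors through $S$. The degree of $S\to Q_v$ is at most $42|\chi(R)|<d$, so it is $1$ by Lemma~\ref{generic}(3). Therefore {\em every piece of $R$ is a copy of some $Q_v$, and on each tile the map $F\to R$ is the given covering}. In particular a side of $R$ of type $e$ has $n_e$ prongs, and the opposite side has $n_{\bar e}$. It follows that $n_e/p_e=n_{\bar e}/p_{\bar e}$.

Finally suppose that $r_e\ge2$ for some end $e$. We use our freedom to choose the pairing. Take a tile with two circles $s_1,s_2$ of type $e$ lying above different circles of its base. By Lemma~\ref{generic}(2), we can take a different tile with two circles $s_1',s_2'$ of type $\bar e$ lying above the same circle of its base. Pair $s_i$ with $s_i'$, complete the pairing arbitrarily, and let $F$ be the component containing these tiles. By the previous paragraph, $s_1'$ and $s_2'$ have the same image in $R$, while their opposite sides $s_1$ and $s_2$ do not. This is impossible, so $D$ is integral.
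\end{proof}

\subsection{Examples}

\begin{example}\label{genus2}
Let $F$ be closed of genus $2$. Let $\phi$ preserve a separating curve, with any twist, and act by arbitrary Anosov maps on the two one-holed tori. A one-holed torus has two boundary prongs, so it covers the fiber of its terminal block with degree at most $2$. That fiber is therefore the quotient by the elliptic involution: a disc with three cone points of order $2$ and one prong.

Each block has a single boundary torus, so collapsing each $X_v$ to a point is a congruence. Hence the blocks of $D_{\min}(\phi)$ are terminal, and $r_e=n_e=1$. Since also $p_e=p_{\bar e}$, this reducible class has a unique minimal element under domination.
\end{example}

\begin{example}
In Example~\ref{genus2}, replace one torus by a threefold cover with connected boundary, carrying a lift of an Anosov map. As before $r_e=n_e=1$, but now $p_e:p_{\bar e}=1:3$. So this class of automorphisms, represented in genus $3$, has infinitely many minimal elements under domination.
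\end{example}

\begin{thebibliography}{CSW}
\bibitem[BN]{BN} J.~Behrstock and W.~Neumann, {\em Quasi-isometric classification of non-geometric $3$-manifold groups}, J. Reine Angew. Math. {\bf 669} (2012), 101--120.
\bibitem[BH]{BH} M.~Bestvina and M.~Handel, {\em Train-tracks for surface homeomorphisms}, Topology {\bf 34} (1995), 109--140.
\bibitem[BLM]{BLM} J.~Birman, A.~Lubotzky and J.~McCarthy, {\em Abelian and solvable subgroups of the mapping class group}, Duke Math. J. {\bf 50} (1983), 1107--1120.
\bibitem[CSW]{CSW} D.~Calegari, H.~Sun and S.~Wang, {\em On fibered commensurability}, Pacific J. Math. {\bf 250} (2011), 287--317; arXiv:1003.0411.
\bibitem[DG]{DG} F.~Dahmani and D.~Groves, {\em The isomorphism problem for toral relatively hyperbolic groups}, Publ. Math. IH\'ES {\bf 107} (2008), 211--290.
\bibitem[Di]{Di} L.~E.~Dickson, {\em Linear groups, with an exposition of the Galois field theory}, Teubner, Leipzig, 1901.
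\bibitem[FM]{FM} B.~Farb and D.~Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem[IK]{IK} T.~Ito and K.~Kawamuro, {\em Essential open book foliations and fractional Dehn twist coefficient}, Geom. Dedicata {\bf 187} (2017), 17--67.
\bibitem[La]{La} M.~Lackenby, {\em Links with splitting number one}, arXiv:1808.05495.
\bibitem[Le]{Le} F.~T.~Leighton, {\em Finite common coverings of graphs}, J. Combin. Theory Ser. B {\bf 33} (1982), 231--238.
\bibitem[LR]{LR} D.~Long and A.~Reid, {\em Simple quotients of hyperbolic $3$-manifold groups}, Proc. Amer. Math. Soc. {\bf 126} (1998), 877--880.
\bibitem[Ma1]{Ma1} H.~Masai, {\em On commensurability of fibrations on a hyperbolic $3$-manifold}, Pacific J. Math. {\bf 266} (2013), 313--327; arXiv:1210.0382.
\bibitem[Ma2]{Ma2} H.~Masai, {\em On commensurability of quadratic differentials}, arXiv:1705.03199.
\bibitem[Me]{Me} R.~Meyerhoff, {\em A lower bound for the volume of hyperbolic $3$-orbifolds}, Duke Math. J. {\bf 57} (1988), 185--203.
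\bibitem[Mj]{Mj} M.~Mj, {\em On discreteness of commensurators}, Geom. Topol. {\bf 15} (2011), 331--350; arXiv:1006.5237.
\bibitem[Wo]{Wo} D.~Woodhouse, {\em Revisiting Leighton's theorem with the Haar measure}, arXiv:1806.08196.
\end{thebibliography}
\end{document}
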